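\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\title{Coherence for braided traced categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LTr}{\operatorname{LTr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\sh}{\mathrm{sh}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We prove Selinger's coherence conjecture for braided traced categories: over any monoidal signature, an equation follows from the axioms if and only if its two sides have regularly isotopic diagrams. The main step is an embedding theorem. A braided category with a right trace embeds fully faithfully in a braided pivotal category, preserving the trace, exactly when its two curls are invertible. This removes the yanking axiom from the structure theorem of Joyal, Street and Verity.
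\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec: intro}

A trace on a monoidal category feeds an output of a morphism back into one of its inputs. Partial traces of matrices, feedback in circuits, and partial closures of braids are all examples. Calculations with traces are usually made by deforming string diagrams. A \textit{coherence theorem} justifies this practice by showing that every permitted deformation is a consequence of the axioms.

For categories with duals, such theorems can be proved one local move at a time, because every piece of a diagram denotes a morphism. This fails for traces. A feedback loop has a meaning, but its cup and cap do not, and an isotopy between two meaningful diagrams usually passes through meaningless ones.

Selinger \cite[Section 5]{Sel11} defined \textit{braided traced categories}, which carry a braiding together with a left and a right trace. He conjectured that their axioms are complete for \textit{regular isotopy}, the equivalence relation on diagrams which allows the second and third Reidemeister moves but not the first. We prove this conjecture.

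\subsection{Previous Approaches}

The graphical calculus for braided categories is due to Joyal and Street \cite{JS91a}. Freyd and Yetter \cite{FY92} related regular isotopy to braided categories with duals, and Reshetikhin--Turaev \cite{RT90} and Shum \cite{Shu94} related framed isotopy to ribbon categories.

The closest earlier result is the structure theorem of Joyal, Street and Verity \cite{JSV96}, whose \textit{Int construction} embeds any traced balanced category in a ribbon category. To see why it does not settle the conjecture, write $c$ for the braiding and $\Tr$ for the right trace, and consider the two \textit{curls}
\begin{equation} \label{eq: curls}
\alpha_X := \Tr^X(c_{X,X}), \qquad \beta_X := \Tr^X(c_{X,X}^{-1}).
\end{equation}
The yanking axiom of \cite{JSV96} forces $\alpha\beta = 1$. But the diagram of $\alpha_X\beta_X$ has rotation number $\pm 2$, so it is not regularly isotopic to a straight wire. Rescaling the trace does not help in general. It changes $\alpha\beta$ by a square, and a square root of $\alpha_X \beta_X$ would have writhe $0$ and rotation number $\pm 1$, which parity forbids for a single wire.

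Recently, Ballinger and Conners \cite{BC26} extended HOMFLY homology from braids to tangles. They let elementary tangles act on a complex of bimodules across a shuffle braid, which separates the upward strands from the downward ones. Their partial trace is normalized so that both curls are trivial.

\subsection{Main Results}

Terms and their diagrams are defined in Section \ref{subsec: diagrams}. The signature is arbitrary, so boxes may have any number of inputs and outputs, including none.

\begin{theorem} \label{thm: coherence}
Two terms in the language of braided traced categories are equal as a consequence of the axioms if and only if their diagrams are regularly isotopic.
\end{theorem}

We deduce this from a structure theorem, which also shows that the left trace and all of its axioms amount to one condition on the right trace.

\begin{theorem} \label{thm: embedding}
Let $\C$ be a braided monoidal category with a right trace. The following are equivalent.
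\begin{enumerate}
    \item The curls $\alpha_X$ and $\beta_X$ are invertible for every object $X$.
    \item There is a left trace making $\C$ a braided traced category.
    \item There is a fully faithful, braided, strong monoidal functor from $\C$ to a braided pivotal category which preserves the right trace.
\end{enumerate}
The left trace in (2) is unique, and every functor as in (3) preserves it.
\end{theorem}

Theorem \ref{thm: coherence} is an analogue of Markov's theorem for diagrams with boxes. We also prove the analogue of Alexander's theorem.

\begin{theorem} \label{thm: free}
Every diagram whose boundary wires point upward is regularly isotopic to the diagram of a term. Hence the free braided traced category on a signature is the category of all such diagrams modulo regular isotopy.
\end{theorem}

The category which we construct for Theorem \ref{thm: embedding} is a variant of the Int construction. We realize its morphisms as operations on the morphism sets of $\C$, so that associativity is automatic. For the action of cups and caps we use the formulas of \cite[Section 3]{BC26}, up to conventions; as in that paper, an exchange identity makes a cup commute with a distant cap. Without yanking, the four zigzags are not identities. Two of them evaluate to $\alpha$ and two to $\beta$, and we correct the left and right dualities separately. The corrected dualities are still pivotal, although they need not be ribbon.

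\subsection{Structure}

Section \ref{sec: background} contains the definitions and shows that the right trace determines the left one. In Section \ref{sec: envelope} we construct the braided pivotal category. The three theorems are proved in Section \ref{sec: coherence}.

\section{Background} \label{sec: background}

All categories are small. As in \cite{Sel11}, we use Mac Lane's theorem to treat monoidal categories as strict. We write $XY$ for the tensor product of two objects and $I$ for the unit. Juxtaposition of morphisms denotes composition. Diagrams are read from bottom to top, and in $c_{X,Y} \colon XY \to YX$ the wire $X$ passes over $Y$.

\subsection{Traces} \label{subsec: traces}

The next two definitions are from \cite[Section 5]{Sel11}.

\begin{definition}
A \textit{right trace} on a monoidal category $\C$ is a family of functions $\Tr^X \colon \C(AX, BX) \to \C(A,B)$ satisfying the following axioms whenever they make sense.
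\begin{itemize}
    \item \textit{Tightening:} $\Tr^X((g \otimes 1_X) f (k \otimes 1_X)) = g \Tr^X(f) k$.
    \item \textit{Sliding:} $\Tr^Y(f (1_A \otimes g)) = \Tr^X((1_B \otimes g) f)$ for $f \colon AX \to BY$ and $g \colon Y \to X$.
    \item \textit{Vanishing:} $\Tr^I(f) = f$ and $\Tr^{XY}(f) = \Tr^X(\Tr^Y(f))$.
    \item \textit{Strength:} $\Tr^X(g \otimes f) = g \otimes \Tr^X(f)$.
\end{itemize}
A \textit{left trace} is a family $\LTr^X \colon \C(XA, XB) \to \C(A,B)$ satisfying the same axioms with all tensor products reversed.
\end{definition}

In the presence of a braiding and a left trace, we set $\alpha'_X := \LTr^X(c_{X,X})$ and $\beta'_X := \LTr^X(c^{-1}_{X,X})$.

\begin{definition}
A \textit{braided traced category} is a braided category with a right and a left trace satisfying:
\begin{itemize}
    \item \textit{Interchange:} $\Tr^X(\LTr^Y(f)) = \LTr^Y(\Tr^X(f))$ for $f \colon YAX \to YBX$.
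    \item \textit{Pivoting:} $\Tr^B(1_B \otimes f) = \LTr^A(f \otimes 1_A)$ for $f \colon I \to AB$ and for $f \colon AB \to I$.
    \item \textit{Curl cancellation:} $\alpha'_X \beta_X = 1_X$.
\end{itemize}
\end{definition}

The following two lemmas are standard. They hold in any braided category with a right trace, and have mirror versions for a left trace.

\begin{lemma} \label{lem: natural}
The curls $\alpha$ and $\beta$ are natural endomorphisms of the identity functor.
\end{lemma}

\begin{proof}
For $g \colon X \to Y$, tightening, naturality of $c$, and sliding give
\[
\alpha_Y g = \Tr^Y((1_Y \otimes g) c_{X,Y}) = \Tr^X(c_{X,Y}(1_X \otimes g)) = g \alpha_X.
\]
For $\beta$, use the reverse braiding $c_{Y,X}^{-1}$ in place of $c_{X,Y}$.
\end{proof}

\begin{lemma}[Exchange] \label{lem: exchange}
Let $f \colon AX \to BX$, and let $b \colon XY \to YX$ be either $c_{X,Y}$ or $c_{Y,X}^{-1}$. Then
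\[
\Tr^X\big((1_B \otimes b)(f \otimes 1_Y)(1_A \otimes b^{-1})\big) = \Tr^X(f) \otimes 1_Y.
\]
\end{lemma}

\begin{proof}
Let $b_Z \colon ZY \to YZ$ be $c_{Z,Y}$ or $c_{Y,Z}^{-1}$, respectively. By naturality and the hexagon axiom, the argument of the trace equals $(b_B^{-1} \otimes 1_X)(1_Y \otimes f)(b_A \otimes 1_X)$. By tightening and strength, its trace is $b_B^{-1}(1_Y \otimes \Tr^X f) b_A = \Tr^X(f) \otimes 1_Y$.
\end{proof}

\begin{proposition} \label{prop: left_from_right}
In a braided traced category the curls are invertible, with $\alpha^{-1} = \beta'$ and $\beta^{-1} = \alpha'$. For every $f \colon XA \to XB$, setting $f^\sharp := c_{X,B}\, f\, c_{X,A}^{-1}$, we have
\begin{equation} \label{eq: left_from_right}
\LTr^X(f) = \Tr^X\big((1_B \otimes \beta_X^{-1})\, f^\sharp\, (1_A \otimes \alpha_X^{-1})\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $r_A \colon XAX \to XAX$ be the braid which swaps the two copies of $X$ in front of $A$:
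\[
r_A := (1_X \otimes c_{X,A})(c_{X,X} \otimes 1_A)(1_X \otimes c_{X,A}^{-1}) = (c_{X,A}^{-1} \otimes 1_X)(1_A \otimes c_{X,X})(c_{X,A} \otimes 1_X).
\]
Lemma \ref{lem: exchange} and its mirror give $\Tr^X(r_A) = \alpha_X \otimes 1_A$ and $\LTr^X(r_A) = 1_A \otimes \alpha'_X$. Since $r_A = c_{X,XA}(1_X \otimes c_{X,A}^{-1})$, naturality gives $(f \otimes 1_X) r_A = r_B (1_X \otimes f^\sharp)$. Apply $\LTr^X \Tr^X$ to the left side and $\Tr^X \LTr^X$ to the right side. By interchange and tightening,
\begin{equation} \label{eq: two_traces}
\LTr^X\big(f(\alpha_X \otimes 1_A)\big) = \Tr^X\big((1_B \otimes \alpha'_X) f^\sharp\big).
\end{equation}
For $f = c_{X,X}^{-1}$ we have $f^\sharp = f$. Moving the curls through this crossing turns \eqref{eq: two_traces} into $\alpha_X \beta'_X = \beta_X \alpha'_X$. The four curls commute by Lemma \ref{lem: natural}, so curl cancellation proves the first claim. Now replace $f$ by $f(\alpha_X^{-1} \otimes 1_A)$ in \eqref{eq: two_traces} to obtain \eqref{eq: left_from_right}.
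\end{proof}

\subsection{Pivotal Categories} \label{subsec: pivotal}

We follow the conventions of \cite{TV17}. In a \textit{pivotal category}, each object $X$ has a chosen dual $X^*$ and morphisms
\[
\eta_X \colon I \to XX^*, \qquad \ev_X \colon X^*X \to I, \qquad \coev_X \colon I \to X^*X, \qquad \varepsilon_X \colon XX^* \to I.
\]
Each of the pairs $(\eta, \ev)$ and $(\coev, \varepsilon)$ satisfies the zigzag identities, and the two resulting duality functors coincide as monoidal functors. The \textit{canonical traces} are
\[
\Tr^X(f) = (1 \otimes \varepsilon_X)(f \otimes 1_{X^*})(1 \otimes \eta_X), \qquad \LTr^X(f) = (\ev_X \otimes 1)(1_{X^*} \otimes f)(\coev_X \otimes 1).
\]
A \textit{braided pivotal category} is a pivotal category with a braiding; no compatibility is required.

Recall that an object of the \textit{center} $Z(\PP)$ of a monoidal category $\PP$ is an object $X$ with a \textit{half-braiding}: a natural isomorphism $\sigma_Y \colon XY \to YX$ satisfying $\sigma_{YY'} = (1_Y \otimes \sigma_{Y'})(\sigma_Y \otimes 1_{Y'})$. Morphisms in $Z(\PP)$ are those which commute with the half-braidings.

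\begin{theorem}[{\cite{JS91b}, \cite[Chapter 5]{TV17}}] \label{thm: center}
The center of a pivotal category $\PP$ is braided by the half-braidings. It is pivotal, and its dual objects and four duality morphisms lie over those of $\PP$.
\end{theorem}

\subsection{Terms and Diagrams} \label{subsec: diagrams}

A \textit{signature} consists of a set of object variables and a set of morphism variables, each with a source and a target which are finite lists of object variables. \textit{Terms} are built from morphism variables, identities and $c^{\pm 1}$ by composition, tensor product, $\Tr$ and $\LTr$. Terms modulo the axioms form the free braided traced category on the signature.

A \textit{diagram} consists of boxes and oriented wires in a horizontal strip. Wires are labeled by object variables, may be closed, and meet only in over- and undercrossings. A box is labeled by a morphism variable, whose source enters along one distinguished side and whose target leaves along the opposite side. \textit{Regular isotopy} is generated by planar isotopy relative to the boundary (during which boxes may rotate), the Reidemeister II and III moves with all orientations, and the moves which pass a wire over or under a box. Diagrams modulo regular isotopy form a braided pivotal category $\D$.

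Each term $t$ has a diagram $D(t)$, in which $\Tr$ and $\LTr$ are drawn as closures to the right and to the left. Each axiom is a regular isotopy: the trace axioms, interchange and pivoting are planar isotopies, and curl cancellation is the Whitney trick.

We need only the easy direction of coherence for braided pivotal categories (compare \cite{FY92}).

\begin{proposition} \label{prop: soundness}
Interpret the signature in a braided pivotal category. Then the value of a diagram is invariant under regular isotopy. In particular, the canonical traces make every braided pivotal category a braided traced category.
\end{proposition}

\begin{proof}
In a pivotal category, the value of a diagram with arbitrary boxes and no crossings is invariant under planar isotopy \cite[Theorem 2.6]{TV17}. Regard each crossing as a box labeled $c^{\pm 1}$, whose inputs are its two incoming wires. By naturality of $c$ with respect to the duality morphisms, a rotated crossing then evaluates to $c^{\pm 1}$ on the corresponding objects or their duals. Reidemeister II is now invertibility of $c$, and the remaining moves are naturality of $c$.
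\end{proof}

\section{Adjoining Duals} \label{sec: envelope}

Throughout this section, $\C$ is a braided category with a right trace whose curls $\alpha$ and $\beta$ are invertible.

\subsection{States and Operations}

A \textit{word} is a finite sequence of letters $X^+$ and $X^-$, where $X$ ranges over the objects of $\C$. It is \textit{positive} if all its signs are $+$. Let $P(w)$ be the tensor product of the positive letters of $w$ in order, and $N(w)$ the tensor product of its negative letters in reverse order. Thus
\[
P(uv) = P(u)P(v), \qquad N(uv) = N(v)N(u).
\]
A \textit{state} on $w$ is an element of $S(w) := \C(N(w), P(w))$. One can picture a state as a box whose inputs are bent upward on its right, and then shuffled behind its outputs into the order prescribed by $w$.

An \textit{operation} $F \colon w \to w'$ is a family of functions $F_{u,v} \colon S(uwv) \to S(uw'v)$, indexed by all pairs of words $u,v$. Operations are composed componentwise, and we always write $\circ$ for this composition. For words $a$ and $b$, the \textit{whiskering} $aFb \colon awb \to aw'b$ is given by $(aFb)_{u,v} := F_{ua,bv}$.

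\begin{definition} \label{def: elementary}
The \textit{elementary operations} are the following.
\begin{enumerate}
    \item For $g \colon P(w) \to P(w')$ and $k \colon N(w') \to N(w)$, the \textit{box} $[g,k] \colon w \to w'$ acts by
    \[
    [g,k]_{u,v}(h) := (1_{P(u)} \otimes g \otimes 1_{P(v)})\, h\, (1_{N(v)} \otimes k \otimes 1_{N(u)}).
    \]
    \item The \textit{cup} $\eta_X \colon \emptyset \to X^+X^-$ acts by
    \[
    (\eta_X)_{u,v}(h) := (1_{P(u)} \otimes c_{P(v),X})(h \otimes 1_X)(1_{N(v)} \otimes c_{X,N(u)}).
    \]
    \item The \textit{cap} $\varepsilon_X \colon X^+X^- \to \emptyset$ acts by
    \[
    (\varepsilon_X)_{u,v}(h) := \Tr^X\big((1_{P(u)} \otimes c_{P(v),X}^{-1})\, h\, (1_{N(v)} \otimes c_{X,N(u)}^{-1})\big).
    \]
\end{enumerate}
Let $\PP$ be the category whose objects are words and whose morphisms are the composites of whiskered elementary operations.
\end{definition}

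Composites and whiskerings of boxes are boxes. Two words with the same $P$ and $N$ are related by an invertible box $[1,1]$, which we call a \textit{shuffle}. Examples are $X^+Y^+ \to (XY)^+$ and
\[
s_{X,Y} \colon X^+Y^- \to Y^-X^+.
\]

\subsection{The Tensor Product}

\begin{proposition} \label{prop: monoidal}
For elementary operations $F \colon w \to w'$ and $G \colon x \to x'$ and any word $m$,
\[
(Fmx') \circ (wmG) = (w'mG) \circ (Fmx).
\]
Consequently, concatenation of words and whiskering make $\PP$ a strict monoidal category.
\end{proposition}

\begin{proof}
The second claim follows from the first by induction on the number of elementary factors.

Two boxes commute because they act on different tensor factors. A box commutes with a cup by naturality of $c$, and with a cap by naturality of $c$ and tightening. So suppose that $F$ is $\eta_X$ or $\varepsilon_X$ and that $G$ is $\eta_Y$ or $\varepsilon_Y$. Fix words $u,v$, and let $P_0,P_1,P_2$ and $N_0,N_1,N_2$ be the values of $P$ and $N$ on $u,m,v$. A state on $uX^+X^-mY^+Y^-v$ is a morphism
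\[
N_2\, Y N_1 X N_0 \to P_0\, X P_1 Y P_2.
\]
In the rest of this proof we omit identity factors on the \emph{left} of a morphism. Define
\begin{align*}
T &:= c_{P_2,Y}\,(c_{P_1P_2,X} \otimes 1_Y) \colon P_1P_2XY \to XP_1YP_2, \\
U &:= (c_{Y,N_1N_0} \otimes 1_X)\, c_{X,N_0} \colon YN_1XN_0 \to N_1N_0YX.
\end{align*}
Naturality of $c$ and the hexagon axioms give
\begin{equation} \label{eq: TU}
c_{P_1YP_2,X}\,(c_{P_2,Y} \otimes 1_X) = T\, c_{Y,X}, \qquad (c_{X,N_0} \otimes 1_Y)\, c_{Y,N_1XN_0} = c_{Y,X}\, U.
\end{equation}
We use these identities to compute both composites on a state $h$.

\textit{Two cups.} Applying $\eta_X$ first gives $T (h \otimes 1_{XY})\, c_{Y,X}\, U$. Applying $\eta_Y$ first gives $T\, c_{Y,X} (h \otimes 1_{YX})\, U$. Both equal $T(h \otimes c_{Y,X})U$.

\textit{Two caps.} Put $k := T^{-1} h U^{-1}$. By tightening and vanishing, applying $\varepsilon_Y$ first gives $\Tr^{XY}(k\, c_{Y,X}^{-1})$, and applying $\varepsilon_X$ first gives $\Tr^{YX}(c_{Y,X}^{-1}\, k)$. These agree by sliding.

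\textit{The cup $\eta_X$ and the cap $\varepsilon_Y$.} Write $h = c_{P_2,Y}\, k\, c_{Y,N_1N_0}$. The cap followed by the cup gives
\[
c_{P_1P_2,X}\, (\Tr^Y(k) \otimes 1_X)\, c_{X,N_0}.
\]
The cup alone gives $T\, c_{Y,X} (k \otimes 1_X)\, U$. By \eqref{eq: TU} and tightening, the cap sends this state to
\[
c_{P_1P_2,X}\, \Tr^Y\!\big(c_{Y,X} (k \otimes 1_X)\, c_{Y,X}^{-1}\big)\, c_{X,N_0}.
\]
The two results agree by Lemma \ref{lem: exchange}.

\textit{The cap $\varepsilon_X$ and the cup $\eta_Y$.} Write $h = c_{P_1P_2,X}\, k\, c_{X,N_0}$. The cap followed by the cup gives
\[
c_{P_2,Y}\, (\Tr^X(k) \otimes 1_Y)\, c_{Y,N_1N_0}.
\]
The cup alone gives $T (k \otimes 1_Y)\, c_{Y,X}\, U$, which the cap sends to
\[
c_{P_2,Y}\, \Tr^X\!\big(c_{Y,X}^{-1} (k \otimes 1_Y)\, c_{Y,X}\big)\, c_{Y,N_1N_0}.
\]
These agree by the other case of Lemma \ref{lem: exchange}.
\end{proof}

\subsection{Relations}

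In the following identities, the source and target of each box are determined by the other factors.

\begin{lemma} \label{lem: relations}
The following hold in $\PP$.
\begin{enumerate}
    \item For $g \colon X \to Y$,
    \[
    [g,1] \circ \eta_X = [1,g] \circ \eta_Y \colon \emptyset \to Y^+X^-, \qquad \varepsilon_Y \circ [g,1] = \varepsilon_X \circ [1,g] \colon X^+Y^- \to \emptyset.
    \]
    \item The operations $\eta_I$ and $\varepsilon_I$ are shuffles, and
    \[
    (X^+\eta_Y X^-) \circ \eta_X = [1,1] \circ \eta_{XY}, \qquad \varepsilon_X \circ (X^+ \varepsilon_Y X^-) = \varepsilon_{XY} \circ [1,1].
    \]
    \item Cups and caps pass across letters:
    \begin{align*}
    [c_{X,Y},1] \circ (X^+\eta_Y) &= \eta_Y X^+, & (\varepsilon_Y X^+) \circ [c_{X,Y},1] &= X^+ \varepsilon_Y, \\
    [1,c_{Y,X}] \circ (\eta_Y X^-) &= X^-\eta_Y, & (X^-\varepsilon_Y) \circ [1,c_{Y,X}] &= \varepsilon_Y X^-.
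    \end{align*}
    \item For $f \colon AX \to BX$,
    \[
    (B^+\varepsilon_X) \circ [f,1] \circ (A^+\eta_X) = [\Tr^X f, 1], \qquad (\varepsilon_X A^-) \circ [1,f] \circ (\eta_X B^-) = [1, \Tr^X f].
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the component indexed by $u,v$, and put $P := P(v)$ and $N := N(u)$.

In (1), both sides of the first identity send $h$ to $(1 \otimes c_{P,Y})(h \otimes g)(1 \otimes c_{X,N})$. The second follows from naturality of $c$ and sliding.

Part (2) follows from the hexagon identities $c_{P,XY} = (1_X \otimes c_{P,Y})(c_{P,X} \otimes 1_Y)$ and $c_{XY,N} = (c_{X,N} \otimes 1_Y)(1_X \otimes c_{Y,N})$, together with tightening and vanishing for the caps.

The two rows of (3) are the hexagon identities $c_{XP,Y} = (c_{X,Y} \otimes 1_P)(1_X \otimes c_{P,Y})$ and $c_{Y,XN} = (1_X \otimes c_{Y,N})(c_{Y,X} \otimes 1_N)$, respectively.

In the first composite of (4), the crossings with $N$ cancel. In the second, the crossings with $P$ cancel. The composites therefore send $h$ to
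\begin{gather*}
\Tr^X\big((1 \otimes c_{P,X}^{-1})(1_{P(u)} \otimes f \otimes 1_P)(1 \otimes c_{P,X})(h \otimes 1_X)\big), \\
\Tr^X\big((h \otimes 1_X)(1 \otimes c_{X,N})(1_{N(v)} \otimes f \otimes 1_N)(1 \otimes c_{X,N}^{-1})\big).
\end{gather*}
By tightening, strength and Lemma \ref{lem: exchange}, these are $(1 \otimes \Tr^X f \otimes 1_P)h$ and $h(1 \otimes \Tr^X f \otimes 1_N)$.
\end{proof}

\subsection{Duality}

Set $\bar\eta_X := s_{X,X} \circ \eta_X$ and $\bar\varepsilon_X := \varepsilon_X \circ s_{X,X}^{-1}$. By Lemma \ref{lem: relations}(3) and (4), the four zigzags are
\begin{equation} \label{eq: zigzags}
\begin{aligned}
(X^+\bar\varepsilon_X) \circ (\eta_X X^+) &= (X^+\varepsilon_X) \circ [c_{X,X},1] \circ (X^+\eta_X) = [\alpha_X,1], \\
(\bar\varepsilon_X X^-) \circ (X^-\eta_X) &= (\varepsilon_X X^-) \circ [1,c_{X,X}] \circ (\eta_X X^-) = [1,\alpha_X], \\
(\varepsilon_X X^+) \circ (X^+\bar\eta_X) &= (X^+\varepsilon_X) \circ [c^{-1}_{X,X},1] \circ (X^+\eta_X) = [\beta_X,1], \\
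(X^-\varepsilon_X) \circ (\bar\eta_X X^-) &= (\varepsilon_X X^-) \circ [1,c^{-1}_{X,X}] \circ (\eta_X X^-) = [1,\beta_X].
\end{aligned}
\end{equation}
We now use invertibility of the curls for the first time, and define
\begin{equation} \label{eq: corrected}
\ev_X := \bar\varepsilon_X \circ [\alpha_X^{-1},1] = \bar\varepsilon_X \circ [1,\alpha_X^{-1}], \qquad \coev_X := [\beta_X^{-1},1] \circ \bar\eta_X = [1,\beta_X^{-1}] \circ \bar\eta_X.
\end{equation}
The alternative expressions agree by Lemma \ref{lem: relations}(1). By \eqref{eq: zigzags} and Proposition \ref{prop: monoidal}, both $(\eta_X, \ev_X)$ and $(\coev_X, \varepsilon_X)$ satisfy the zigzag identities. Thus $X^+$ and $X^-$ are dual to each other on both sides.

For a word $w$, let $w^*$ be obtained by reversing $w$ and changing all signs. Define its four duality morphisms by nesting those of its letters. Every morphism $w \to w'$ then has a left and a right transpose $w'^* \to w^*$.

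\begin{lemma} \label{lem: generators}
Both transposes of a box $[g,1]$ between positive words equal $[1,g]$. These boxes and the morphisms $\eta_X, \ev_X, \coev_X, \varepsilon_X$ generate $\PP$ under composition, tensor product, and inversion of isomorphisms.
\end{lemma}

\begin{proof}
Let $w,w'$ be positive and $g \colon P(w) \to P(w')$. By Lemma \ref{lem: relations}(2), the nested morphisms $\eta_w$ and $\varepsilon_w$ differ from $\eta_{P(w)}$ and $\varepsilon_{P(w)}$ by shuffles. Part (1) of that lemma therefore gives
\[
([g,1]\,w^*) \circ \eta_w = (w'\,[1,g]) \circ \eta_{w'}, \qquad \varepsilon_{w'} \circ ([g,1]\,w'^*) = \varepsilon_w \circ (w\,[1,g]).
\]
These equations characterize the two transposes.

A general box is the tensor product of a box between positive words and a box between negative words, composed on each side with whiskerings of the shuffles $s_{X,Y}^{\pm 1}$. So it remains to generate $s_{X,Y}$. The first identity of Lemma \ref{lem: relations}(3) can be written
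\[
(Y^+ s_{X,Y}^{-1}) \circ (\eta_Y X^+) = ([c_{X,Y},1]\,Y^-) \circ (X^+\eta_Y).
\]
The zigzag identity then gives $s_{X,Y}^{-1} = (\ev_Y X^+Y^-) \circ (Y^-[c_{X,Y},1]\,Y^-) \circ (Y^-X^+\eta_Y)$.
\end{proof}

\begin{proposition} \label{prop: pivotal}
The category $\PP$ is pivotal.
\end{proposition}

\begin{proof}
The dualities are defined by nesting, so the monoidal constraints of both duality functors are identities. It remains to show that the two transposes of every morphism agree. The class of morphisms with this property is closed under composition, tensor product and inversion. It contains the duality morphisms: by the zigzag identities, either transpose exchanges $\eta_X$ with $\varepsilon_X$ and $\coev_X$ with $\ev_X$. Lemma \ref{lem: generators} completes the proof.
\end{proof}

\subsection{Braiding and Full Faithfulness}

\begin{proposition} \label{prop: braided}
The category $\PP$ has a braiding which is given on positive words $w,x$ by $[c_{P(w),P(x)},1]$.
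\end{proposition}

\begin{proof}
For an object $X$ and a word $x$, put $\sigma_{X,x} := [c_{X,P(x)},1] \colon X^+x \to xX^+$. These isomorphisms are multiplicative in $x$ by the hexagon axiom. They are natural with respect to boxes by naturality of $c$, and with respect to cups and caps by the first row of Lemma \ref{lem: relations}(3). Hence $\sigma_X$ is a half-braiding on $X^+$.

Using Theorem \ref{thm: center}, give $X^-$ the half-braiding of the dual of $(X^+,\sigma_X)$. Give each word the tensor product of the half-braidings of its letters. For a positive word $w$ this is $[c_{P(w),P(x)},1]$.

The four duality morphisms commute with these half-braidings by Theorem \ref{thm: center}. Boxes between positive words do so by naturality of $c$. By Lemma \ref{lem: generators}, every morphism of $\PP$ does so. The half-braidings are therefore natural and multiplicative in both variables, and so form a braiding.
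\end{proof}

Define $E \colon \C \to \PP$ by $E(X) := X^+$ and $E(g) := [g,1]$. The shuffles $X^+Y^+ \to (XY)^+$ and $\emptyset \to I^+$ make $E$ strong monoidal. It is braided by Proposition \ref{prop: braided}, and it preserves the right trace by Lemma \ref{lem: relations}(4).

\begin{proposition} \label{prop: fully_faithful}
The functor $E$ is fully faithful.
\end{proposition}

\begin{proof}
We first show that the map $\PP(\emptyset,w) \to S(w)$ sending $F$ to $|F| := F_{\emptyset,\emptyset}(1_I)$ is bijective. It is surjective, because $\langle h \rangle := [h,1] \circ \eta_{N(w)} \colon \emptyset \to w$ satisfies $|\langle h \rangle| = h$ for each $h \in S(w)$.

For injectivity, let $h \in S(v)$. Proposition \ref{prop: monoidal} gives $(Fv) \circ \langle h \rangle = (w \langle h \rangle) \circ F$, so
\[
F_{\emptyset,v}(h) = \langle h \rangle_{w,\emptyset}(|F|).
\]
Thus $|F|$ determines every $F_{\emptyset,v}$. If $b \colon wu \to uw$ is the braiding of $\PP$, then $uF = b \circ (Fu)$ by naturality. Hence $F_{u,v} = b_{\emptyset,v} \circ F_{\emptyset,uv}$ is determined as well.

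By duality we obtain a bijection $\PP(A^+,B^+) \cong \PP(\emptyset,B^+A^-) \cong \C(A,B)$. It sends $E(g)$ to $|[g,1] \circ \eta_A| = g$.
\end{proof}

\section{Coherence} \label{sec: coherence}

\subsection{The Embedding Theorem}

\begin{proof}[Proof of Theorem \ref{thm: embedding}]
Section \ref{sec: envelope} proves that (1) implies (3). Given a functor as in (3), transport the canonical left trace back to $\C$ by full faithfulness. By Proposition \ref{prop: soundness} this makes $\C$ braided traced, so (3) implies (2). Proposition \ref{prop: left_from_right} shows that (2) implies (1). Finally, \eqref{eq: left_from_right} expresses any left trace as in (2) through the braiding and the right trace. It is therefore unique, and equal to the transported one.
\end{proof}

\begin{example}
It is not enough for one curl to be invertible. Consider the braided category with objects $n \geq 0$ whose only morphisms are the elements of the Hecke algebras $H_n$, with relation $\sigma_i - \sigma_i^{-1} = z$. Over $\mathbb{Z}[z^{\pm 1},a^{\pm 1}]$ it has the HOMFLY right trace, with $\Tr^1(\sigma_1^{\pm 1}) = a^{\pm 1}$. Multiplying $\Tr^n$ by $a^{-n}$ gives another right trace. This one is defined over $\mathbb{Z}[z^{\pm 1},a^{-2}]$, because $H_{n+1} = H_n + H_n \sigma_n H_n$. Setting $a^{-2} = 0$ gives a right trace with $\alpha_1 = 1$ and $\beta_1 = 0$. Each $\alpha_n$ is then a full twist, so $\alpha$ is invertible while $\beta$ is not.
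\end{example}

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thm: coherence}]
We observed in Section \ref{subsec: diagrams} that each axiom is a regular isotopy.

For the converse, let $\C$ be the free braided traced category on the signature. By Proposition \ref{prop: left_from_right} its curls are invertible, so we have the embedding $E \colon \C \to \PP$. Interpret each object variable $X$ in $\PP$ as the letter $X^+$. Interpret each morphism variable $f$ as the box $[f,1]$ between the corresponding positive words.

We claim that the value of $D(t)$ is $[t,1]$ for every term $t$, and argue by induction on $t$. The claim holds for variables and identities, and for crossings by Proposition \ref{prop: braided}. It is preserved by composition and tensor product. The value of a closure of $D(t)$ is a canonical trace of $[t,1]$. By sliding and tightening, we may compute this trace after using shuffles to merge the traced wires, the other inputs, and the other outputs into one letter each. The claim for traces now follows because $E$ preserves both traces, by Theorem \ref{thm: embedding}.

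If $D(t)$ and $D(t')$ are regularly isotopic, then $[t,1] = [t',1]$ by Proposition \ref{prop: soundness}. Since $E$ is faithful, $t = t'$ in $\C$. This says that the equation follows from the axioms.
\end{proof}

\subsection{The Free Braided Traced Category}

\begin{proof}[Proof of Theorem \ref{thm: free}]
We work in $\D$, whose objects are words in the object variables, and regard $P(w)$ and $N(w)$ as positive words. Let $\sh_w \colon P(w)N(w)^* \to w$ be the braid in which wires of the same sign do not cross and positive wires pass over negative ones. For a term $t \colon N(w) \to P(w)$, put
\[
\widehat{t} := \sh_w \circ (D(t) \otimes 1) \circ \eta_{N(w)} \colon \emptyset \to w.
\]
We show that every diagram $\emptyset \to w$ is regularly isotopic to some $\widehat{t}$.

After a planar isotopy, a diagram is a composite of layers, each containing one upright box, upright crossing, cup or cap. The formulas \eqref{eq: corrected} hold in $\D$, with $s$ the crossing of a positive wire over a negative one. Indeed, \eqref{eq: zigzags} holds there by naturality of the braiding, and either morphism of a duality determines the other. The inverse curls are the terms $\beta'$ and $\alpha'$. So it suffices to treat layers containing the diagram of a term, $s^{\pm 1}$, $\eta_X$ or $\varepsilon_X$.

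We claim that each such layer acts on $\widehat{t}$ by the formula of Definition \ref{def: elementary}, which takes terms to terms. For the diagram of a term this is naturality of the braiding, and for $s^{\pm 1}$ it is the definition of $\sh_w$.

For a cup or cap between words $u$ and $v$, put $P := P(uv)$ and $N := N(uv)$, and consider the braid
\[
b := \sh_{uX^+X^-v} \circ \big((1 \otimes c_{P(v),X}) \otimes (1 \otimes c_{X,N(u)})^*\big) \colon P X^+X^- N^* \to uX^+X^-v.
\]
In $b$ the wires $X^+$ and $X^-$ do not cross each other. They lie below all other positive wires and above all other negative wires. We may therefore move them as a pair, and naturality gives
\[
(u\,\eta_X\, v) \circ \sh_{uv} = b \circ (P \eta_X N^*), \qquad (u\,\varepsilon_X\, v) \circ b = \sh_{uv} \circ (P \varepsilon_X N^*).
\]
Composing $(D(t) \otimes 1) \circ \eta_N$ with $P \eta_X N^*$ replaces $t$ by $t \otimes 1_X$. Composing $(D(t') \otimes 1) \circ \eta_{NX}$ with $P \varepsilon_X N^*$ replaces $t'$ by $\Tr^X(t')$. Sliding the transposed factor of $b^{\pm 1}$ around the nested cups now gives the formulas of Definition \ref{def: elementary}. The assertion follows by induction on the number of layers.

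Finally, let $G \colon A \to B$ be a diagram between positive words. The braid $\sh_{BA^*}$ is trivial, so $(G \otimes 1) \circ \eta_A = (D(t) \otimes 1) \circ \eta_A$ in $\D$ for some term $t$. By the zigzag identity, $G = D(t)$ in $\D$. Together with Theorem \ref{thm: coherence}, this shows that $t \mapsto D(t)$ identifies the free braided traced category with the full subcategory of $\D$ on the positive words.
\end{proof}

\begin{thebibliography}{JSV96}

\bibitem[BC26]{BC26} W. Ballinger and L. Conners, \emph{HOMFLY homology for oriented tangles}, arXiv:2611.09367 (2026).

\bibitem[FY92]{FY92} P. Freyd and D. Yetter, \emph{Coherence theorems via knot theory}, J. Pure Appl. Algebra \textbf{78} (1992), 49--76.

\bibitem[JS91a]{JS91a} A. Joyal and R. Street, \emph{The geometry of tensor calculus, I}, Adv. Math. \textbf{88} (1991), 55--112.

\bibitem[JS91b]{JS91b} A. Joyal and R. Street, \emph{Tortile Yang--Baxter operators in tensor categories}, J. Pure Appl. Algebra \textbf{71} (1991), 43--51.

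\bibitem[JSV96]{JSV96} A. Joyal, R. Street and D. Verity, \emph{Traced monoidal categories}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 447--468.

\bibitem[RT90]{RT90} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem[Sel11]{Sel11} P. Selinger, \emph{A survey of graphical languages for monoidal categories}, in: New Structures for Physics, Lecture Notes in Physics \textbf{813}, Springer, 2011, 289--355; arXiv:0908.3347.

\bibitem[Shu94]{Shu94} M. C. Shum, \emph{Tortile tensor categories}, J. Pure Appl. Algebra \textbf{93} (1994), 57--110.

\bibitem[TV17]{TV17} V. Turaev and A. Virelizier, \emph{Monoidal Categories and Topological Field Theory}, Progress in Mathematics \textbf{322}, Birkh\"auser, 2017.

\end{thebibliography}

\end{document}
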